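\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}

\title{A short construction of non self-similar blow-up
for the heat equation with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harada proved that the heat equation on a half space with the boundary condition
$\pa_\nu u=u^q$ has positive solutions which blow up faster than the self-similar rate
whenever $q$ is JL-supercritical.
We give a short proof of this theorem for the same exponents.
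It uses explicit barriers and one weighted energy estimate,
and it needs neither matched asymptotics nor the heat kernel of the linearized problem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\R_+^n=\{x\in\R^n;\ x_n>0\}$, $\pa_\nu=-\pa/\pa x_n$ and $q>1$.
We consider the problem
\begin{equation}\label{u-eq}
\begin{cases}
 u_t=\Delta u & \text{in } \R_+^n\times(0,T),\\
 \pa_\nu u=u^q & \text{on } \pa\R_+^n\times(0,T),\\
 u(\cdot,0)=u_0 & \text{in } \R_+^n,
\end{cases}
\end{equation}
where $u_0\ge0$ belongs to the space $BC(\overline{\R_+^n})$ of bounded continuous functions.
Put $m=1/(q-1)$.
Blow-up at a finite time $T$ is of type I if it respects the scaling of \eqref{u-eq},
that is, if
\begin{equation}\label{TypeI-eq}
 \sup_{0<t<T}(T-t)^{m/2}\|u(t)\|_\infty<\infty,
\end{equation}
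and it is of type II otherwise.
Below the Sobolev exponent $q_S=n/(n-2)$ only type I occurs
(\cite{CF,QS}, see also \cite{Q}).
For $q=q_S$ and $n=5$, type II solutions without a sign restriction
are constructed in \cite{WYZZ}.

The model for the supercritical case is the equation $u_t=\Delta u+u^p$.
For $p$ above the Joseph--Lundgren (JL) exponent,
Herrero and Vel\'azquez \cite{HV} found radial type II solutions.
Their proof was simplified by Mizoguchi \cite{Miz} and refined by Mukai and Seki \cite{MS},
and Collot \cite{Co} gave a non-radial construction by modulation analysis.
Harada \cite{H} adapted the method of \cite{HV} to \eqref{u-eq}
and obtained the following result.
The purpose of this paper is to prove it by a simpler argument.

\begin{thm}\label{1-thm}
Let $q$ be JL-supercritical {\rm(Definition \ref{JL-df})},
and let $\gamma\in(m,(n-2)/2)$ be given by \eqref{gamma-eq}.
For every integer $\ell>(\gamma-m)/2$ there is a positive $x_n$-axially symmetric
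$u_0\in BC(\overline{\R_+^n})$ whose solution blows up at a finite time $T$ with
\begin{equation}\label{rate-eq}
 \|u(t)\|_\infty\ge c\,(T-t)^{-m\ell/(\gamma-m)},\qquad 0<t<T,
\end{equation}
for some $c>0$.
In particular, $(T-t)^{m/2}\|u(t)\|_\infty\to\infty$ as $t\to T$.
\end{thm}

\begin{rem}
Theorem {\rm1.1} of {\rm\cite{H}} states that \eqref{TypeI-eq} fails for some such $u_0$.
Its proof also gives \eqref{rate-eq} and a matching upper bound.
We recover that upper bound in the Appendix.
\end{rem}

As in \cite{HV,H}, we look for a solution which in self-similar variables has the form
\[
 \varphi(y,s)=U(y)-e^{-\lambda s}\phi(y)+v(y,s).
\]
Here $U$ is the singular stationary solution,
and $\phi$ is an eigenfunction of the linearized operator with eigenvalue $\lambda>0$.
In \cite{H}, which contains the only earlier proof known to us,
$v$ is shown to be negligible pointwise on a region
$Ke^{-\omega s}<|y|<e^{\sigma s}$ that reaches down to the concentration scale.
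This requires the construction of a heat kernel for a singular boundary condition,
and then estimates of Duhamel integrals in many subregions.

We observe that it suffices to control $v$ on \emph{one fixed annulus} $r_0\le|y|\le R$.
Suppose that $|v|\le\epsilon_0e^{-\lambda s}$ there. Three steps improve this bound.
\begin{enumerate}
\item Explicit barriers inside and outside the annulus show that $\varphi$ remains regular
and that $|\varphi-U|$ is at most a constant times its expected size.
The constant need not be sharp, so nothing has to be matched.
\item It follows that the nonlinear term is $O(e^{-(1+\eta)\lambda s})$
in the dual of the energy space, for some $\eta>0$.
An energy estimate then bounds $v$ in a Gaussian $L^2$ norm by $Ce^{-\mu s}$
with $\mu>\lambda$, provided that finitely many modes obey this bound.
\item The equation has bounded coefficients near the annulus.
Hence the classical local $L^2$--$L^\infty$ estimate gives $|v|\le Ce^{-\mu s}$ on it.
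\end{enumerate}
The finitely many modes are controlled by Brouwer's theorem.

The individual tools are not new.
The topological step is Wa\.zewski's principle \cite{W},
used for blow-up problems by Merle and Zaag \cite{MZ} among others.
Stolarski \cite{St} combines it with Gaussian $L^2$ decay and pointwise bounds
to construct type I Ricci flow singularities modeled on smooth solitons,
and our scheme is close to his.
Comparison near the origin (in a shrinking ball) and $L^2$--$L^\infty$ smoothing
already appear as auxiliary steps in \cite[Sections 5.2 and 7]{H}.
Our bounded supersolution comes from the concave change of unknown of
Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.
That the initial data can be adjusted by functions other than eigenfunctions
is noted in \cite{WYZZ}.
Our contribution is the reduction to a fixed annulus,
which makes these tools sufficient although $U$ is singular.
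No result of \cite{H} is used.

Section \ref{Notations-sec} fixes notation,
and Section \ref{Pre-sec} states the classical facts that we quote.
Section \ref{Lin-sec} treats the linearized problem and the barriers.
In Section \ref{Fun-sec} we choose the initial data
and deduce Theorem \ref{1-thm} from an a priori estimate,
which is proved in Sections \ref{Point-sec} and \ref{Energy-sec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}\label{Notations-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $y=(y',y_n)$, $r=|y|$, $z_+=\max\{z,0\}$ and $\rho=e^{-r^2/4}$.
A function is called axially symmetric if it depends only on $|y'|$ and $y_n$.
All functions and function spaces on $\R_+^n$ are understood to have this symmetry.
We put
\[
 (v,w)=\int_{\R_+^n}vw\rho\,dy,\qquad
 \|v\|^2=(v,v),\qquad
 [v]^2=\int_{\pa\R_+^n}r^{-1}v^2\rho\,dy'.
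\]
The spaces $L_\rho^2$ and $H_\rho^1$ have the norms
$\|v\|$ and $(\|v\|^2+\|\nabla v\|^2)^{1/2}$.
The positive constants $c,C$ may change from line to line.
They never depend on the parameters $s_1$, $s_2$, $d$ of Section \ref{Fun-sec}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Pre-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Singular stationary solutions}

Let $n\ge3$ and $0<a<n-2$,
and let $H_a$ be the Poisson extension of $|y'|^{-a}$ to $\R_+^n$.
It is harmonic and homogeneous of degree $-a$,
and it is smooth and positive on $\overline{\R_+^n}\setminus\{0\}$.
The formula for the Fourier transform of a power of $|y'|$
(\cite[Chapter V, \S1]{Stein}) gives
\[
 \pa_\nu H_a=\kappa(a)r^{-1}H_a\quad\text{on }\pa\R_+^n,
 \qquad
 \kappa(a)=2\,\frac{\Gamma(\frac{a+1}2)\,\Gamma(\frac{n-1-a}2)}
 {\Gamma(\frac a2)\,\Gamma(\frac{n-2-a}2)}.
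\]
For $m<n-2$ we set
\[
 U=\kappa(m)^mH_m,\qquad \K=q\kappa(m).
\]
Then $\Delta U=0$, and on the boundary $\pa_\nu U=U^q$ and $qU^{q-1}=\K r^{-1}$.
Thus $U$ is the positive homogeneous stationary solution,
which is unique by \cite[Lemma 9]{QR} and is denoted by $U_\infty$ in \cite{H}.

\subsection{JL-supercritical exponents}

The trace Hardy inequality (\cite[Theorem 1.4]{DDM}) states that,
for $w\in H^1(\R_+^n)$,
\begin{equation}\label{Hardy-eq}
 c_H\int_{\pa\R_+^n}r^{-1}w^2dy'\le\int_{\R_+^n}|\nabla w|^2dy,
 \qquad
 c_H=\frac{2\,\Gamma(\frac n4)^2}{\Gamma(\frac{n-2}4)^2}=\kappa\Bigl(\frac{n-2}2\Bigr).
\end{equation}

\begin{df}\label{JL-df}
Let $n\ge3$. An exponent $q>q_S$ is JL-supercritical if $\K<c_H$.
\end{df}

This is the notion used in \cite{H}.
The condition $q>q_S$, that is $m<(n-2)/2$, is a standing assumption there,
and we have written it into the definition.

From now on $q$ is JL-supercritical.
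Since $\kappa(m)<\K<\kappa((n-2)/2)$, there is $\gamma$ with
\begin{equation}\label{gamma-eq}
 \kappa(\gamma)=\K,\qquad m<\gamma<\frac{n-2}2.
\end{equation}
The restriction of $H_\gamma$ to the half sphere is a positive eigenfunction
of the spherical Laplacian under the condition $\pa_\nu e=\K e$.
So $-\gamma(n-2-\gamma)$ is the first eigenvalue of that problem, and $\gamma$ is unique.

\subsection{Two standard parabolic facts}\label{Facts-sec}

\emph{Local theory.}
For $0\le u_0\in BC(\overline{\R_+^n})$, problem \eqref{u-eq} has a unique maximal
classical solution which is bounded and continuous on compact time intervals.
It can be continued as long as it stays bounded.
It inherits axial symmetry, and it is positive for $t>0$ unless $u_0\equiv0$.
The derivatives $u_t$, $\nabla u$, $D^2u$ are bounded on compact intervals of positive times.
If $u$ exists on $[0,t_0]$, so do the solutions with uniformly close data,
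and they depend continuously on the data in the supremum norm.

\medskip\noindent
\emph{Moser's estimate} (\cite{Mo}, \cite[Theorem 6.17]{L}).
Let $O\subset\R^n$ be open and bounded, and let $O_1\subset O$ be compact.
Let $z\ge0$ be a locally Lipschitz weak subsolution of
$z_\tau=\Delta z+b\cdot\nabla z+b_0z$ in $O\times(s-1,s]$, with $b,b_0$ bounded. Then
\begin{equation}\label{Moser-eq}
 \sup_{O_1}z(\cdot,s)\le C\|z\|_{L^2(O\times(s-1,s))},
\end{equation}
where $C$ depends only on $O$, $O_1$ and the bounds for $b,b_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearized problem and barriers}\label{Lin-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given $T=e^{-s_1}$, we put
\[
 \varphi(y,s)=(T-t)^{m/2}u\bigl((T-t)^{1/2}y,t\bigr),\qquad T-t=e^{-s}.
\]
With $\LL=\Delta-\frac y2\cdot\nabla-\frac m2$, problem \eqref{u-eq} becomes
\begin{equation}\label{varphi-eq}
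 \varphi_s=\LL\varphi\quad\text{in }\R_+^n,\qquad
 \pa_\nu\varphi=\varphi^q\quad\text{on }\pa\R_+^n,\qquad s>s_1.
\end{equation}
By homogeneity, $\LL U=0$.

\subsection{An explicit eigenfunction}

Fix an integer $\ell>(\gamma-m)/2$ and put
\[
 \lambda=\ell-\frac{\gamma-m}2>0,\qquad
 \omega=\frac\lambda{\gamma-m},\qquad
 G=r^{-(\gamma-m)}+r^{2\lambda}.
\]
Since $H_\gamma$ is harmonic and homogeneous,
\[
 (\LL+\lambda)(r^{2j}H_\gamma)
 =2j(2j+n-2-2\gamma)\,r^{2j-2}H_\gamma+(\ell-j)\,r^{2j}H_\gamma.
\]
Define $p_0=1$, $2(j+1)(2j+n-2\gamma)p_{j+1}=(j-\ell)p_j$
and $\phi=H_\gamma\sum_{j=0}^\ell p_jr^{2j}$. Then
\begin{equation}\label{phi-eq}
 -\LL\phi=\lambda\phi,\qquad
 \pa_\nu\phi=\K r^{-1}\phi\ \text{ on }\pa\R_+^n,\qquad
 |\phi|\le CGU,
\end{equation}
and $\phi/H_\gamma\to1$ as $r\to0$.
For a solution $\varphi\ge0$ of \eqref{varphi-eq} we always write
\[
 \Phi=\varphi-U,\qquad v=\Phi+e^{-\lambda s}\phi.
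\]
The remainder $v$ solves
\begin{equation}\label{v-eq}
 v_s=\LL v,\qquad
 \pa_\nu v=\K r^{-1}v+f,\qquad
 f=\varphi^q-U^q-qU^{q-1}\Phi,
\end{equation}
and $f\ge0$ by convexity.

\subsection{The quadratic form and a comparison principle}

The form of the linearized problem is
\[
 \E(z,\zeta)=(\nabla z,\nabla\zeta)+\frac m2(z,\zeta)
 -\K\int_{\pa\R_+^n}r^{-1}z\zeta\rho\,dy',
 \qquad \E(z)=\E(z,z).
\]

\begin{lem}\label{Form-lem}
The form $\E$ is bounded on $H_\rho^1$,
and for every $M\ge0$ there is $C_M$ such that
\begin{equation}\label{Garding-eq}
 \E(z)-M\int_{\pa\R_+^n}z^2\rho\,dy'
 \ge c\bigl(\|\nabla z\|^2+[z]^2\bigr)-C_M\|z\|^2,\qquad z\in H_\rho^1.
\end{equation}
Moreover $L_\rho^2$ has an orthonormal basis of eigenfunctions of $\E$,
whose eigenvalues tend to $+\infty$.
\end{lem}

\begin{proof}
By density we may take $z$ smooth with bounded support.
We use the usual substitution $w=z\rho^{1/2}$ (cf.\ \cite{EK}).
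As $y\cdot\nu=0$, an integration by parts gives
\[
 \int_{\R_+^n}\Bigl(|\nabla w|^2+\frac{r^2}{16}w^2\Bigr)dy
 =\|\nabla z\|^2+\frac n4\|z\|^2=:I.
\]
Hence $c_H[z]^2\le I$ by \eqref{Hardy-eq}, and
\[
 \int_{\pa\R_+^n}z^2\rho\,dy'=-2\int_{\R_+^n}w\,\pa_{y_n}w\,dy\le2\|z\|I^{1/2}.
\]
These bounds show that $\E$ is bounded and, since $\K<c_H$, they give \eqref{Garding-eq}.
Finally, $\|rz\|^2\le16I$ and Rellich's theorem show that
$H_\rho^1\subset L_\rho^2$ is compact, so the spectral theorem applies.
\end{proof}

Let $D$ be $\R_+^n$, or its intersection with $\{r<a\}$ or $\{r>a\}$.
We call a function $z$ on $(\overline D\setminus\{0\})\times[s_1,s_2]$ \emph{admissible}
if it is continuous, it is $C^{2,1}$ for $s>s_1$, and for some $N$
\[
 z=O\bigl(r^{-\gamma}(1+r)^N\bigr),\qquad
 |z_s|+r|\nabla z|+r^2|D^2z|=O\bigl(r^{-\gamma}(1+r)^N\bigr).
\]
The first bound is to be uniform in $s$, and the second locally uniform in $s\in(s_1,s_2]$.
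The functions $\varphi$, $U$, $\phi$ and the barriers below
are admissible on the domains where they are used.

Because $2\gamma<n-2$, an admissible $z$ is continuous in $s$ with values in $L_\rho^2(D)$,
and it is $C^1$ for $s>s_1$.
For the same reason $\nabla z$ and $r\LL z$ are square integrable with weight $\rho$,
and so is $r^{1/2}\pa_\nu z$ on the boundary.
Cutting off near $0$ and $\infty$ and using Hardy's inequalities,
we therefore obtain Green's formula
\begin{equation}\label{Green-eq}
 (\LL z,\zeta)=-\E(z,\zeta)
 +\int_{\pa\R_+^n}\bigl(\pa_\nu z-\K r^{-1}z\bigr)\zeta\rho\,dy'
\end{equation}
for every $\zeta\in H_\rho^1$ which vanishes outside $D$.

\begin{lem}\label{Comp-lem}
Let $D=\R_+^n\cap\{r<a\}$ or $D=\R_+^n\cap\{r>a\}$,
and let $z$ be admissible with $z_s\le\LL z$ in $D$.
Assume that, for some $M\ge0$,
$\pa_\nu z\le(\K r^{-1}+M)z$ at all points of the flat boundary where $z>0$.
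If $z\le0$ for $s=s_1$ and for $r=a$, then $z\le0$.
\end{lem}

\begin{proof}
Let $\zeta$ be $z_+$ in $D$ and $0$ elsewhere.
By \eqref{Green-eq} and \eqref{Garding-eq},
\[
 \frac12\frac d{ds}\|\zeta\|^2
 \le-\E(\zeta)+M\int_{\pa\R_+^n}\zeta^2\rho\,dy'\le C_M\|\zeta\|^2.
\]
Since $\zeta(s_1)=0$, it follows that $\zeta\equiv0$.
\end{proof}

We call an admissible $W\ge0$ a \emph{supersolution}
if $W_s\ge\LL W$ and $\pa_\nu W\ge W^q$.
In that case $z=\varphi-W$ satisfies the differential inequalities of Lemma \ref{Comp-lem},
with $M=q\sup\varphi^{q-1}$.

\subsection{Two barriers}

\begin{lem}\label{W-lem}
For $h>0$, the function $W_h=(U^{-1/m}+h)^{-m}$ is a supersolution, and
\[
 U-mhU^q\le W_h\le\min\{U,h^{-m}\}.
\]
\end{lem}

\begin{proof}
Write $W_h=F(U)$ with $F(t)=t(1+ht^{1/m})^{-m}$.
Then $F'(t)=(F(t)/t)^q$, which is decreasing and at most $F(t)/t$. Hence
\[
 \pa_\nu W_h=F'(U)U^q=W_h^q,\qquad
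 \LL W_h=F''(U)|\nabla U|^2-\frac m2\bigl(F(U)-UF'(U)\bigr)\le0.
\]
The upper bound is clear, and the lower bound follows from $(1+x)^{-m}\ge1-mx$.
\end{proof}

Put $B=2^{q-1}\K$, so that $q(2U)^{q-1}=Br^{-1}$ on the boundary.
For $k\in\{0,\lambda\}$ define
\[
 Z_k=e^{-ks}\bigl(r^{2k}-r^{2k-1}\bigr)\psi U,\qquad
 \psi=\tfrac12\bigl(1+e^{-2By_n/r}\bigr).
\]

\begin{lem}\label{Z-lem}
There is $R_0\ge2$ such that, for $r\ge R_0$ and $k\in\{0,\lambda\}$,
\[
 \pa_sZ_k\ge\LL Z_k,\qquad
 \pa_\nu Z_k\ge Br^{-1}Z_k,\qquad
 \tfrac14e^{-ks}r^{2k}U\le Z_k\le e^{-ks}r^{2k}U.
\]
\end{lem}

\begin{proof}
We have $1/2\le\psi\le1$.
On the boundary, $\psi=1$, $\pa_\nu\psi=Br^{-1}$, $\pa_\nu r=0$ and $\pa_\nu U>0$.
This proves the last two assertions.
Since $\psi U$ is homogeneous of degree $-m$,
\[
 \Bigl(\pa_s+\frac y2\cdot\nabla+\frac m2\Bigr)Z_k=\frac12e^{-ks}r^{2k-1}\psi U,
 \qquad
 |\Delta Z_k|\le Ce^{-ks}r^{2k-2}U\quad(r\ge2).
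\]
The first assertion follows for large $r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional setting}\label{Fun-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\eta\in(0,1)$ with $\gamma+\eta(\gamma-m)<(n-2)/2$.
The function $G^{1+\eta}U$ is $O(r^{-\gamma-\eta(\gamma-m)})$ near the origin
and has polynomial growth, so
\begin{equation}\label{eta-eq}
 \|G^{1+\eta}U\|+[G^{1+\eta}U]<\infty.
\end{equation}
Next fix $\mu\in(\lambda,(1+\eta)\lambda)$ which is not an eigenvalue of $\E$,
and put $\delta=(1+\eta)\lambda-\mu>0$.

Let $X$ be the span of the eigenfunctions with eigenvalues below $\mu$.
It has finite dimension and contains $\phi$.
Let $P$ be the orthogonal projection of $L_\rho^2$ onto $X$,
and let $\mathbb B=\{d\in X;\ \|d\|\le1\}$.
Since $C_c^\infty(\R_+^n)$ is dense in $L_\rho^2$, it is mapped onto $X$ by $P$.
So we can fix a linear map $J:X\to C_c^\infty(\R_+^n)$ with $PJ=\mathrm{id}$.

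Finally, fix $r_0\in(0,1)$ and $R\ge R_0$ such that $\phi\ge H_\gamma/2$ for $r\le r_0$
and all functions in $J(X)$ are supported in $\{r_0<r<R\}$. We put
\[
 A=\overline{\R_+^n}\cap\{r_0\le r\le R\},\qquad
 A'=\overline{\R_+^n}\cap\{r_0/2\le r\le2R\},\qquad
 \epsilon_0=\frac12\min_{r=r_0}\phi.
\]
Only $s_1$ remains to be chosen, and it will be large.

\subsection{Initial data}

We truncate $U-e^{-\lambda s_1}\phi$ and call the resulting error $g$:
\[
 \varphi^*=\min\Bigl\{(U-e^{-\lambda s_1}\phi)_+,\ \tfrac54U\Bigr\},\qquad
 g=\varphi^*-(U-e^{-\lambda s_1}\phi).
\]
Since $\gamma>m$, the function $\varphi^*$ vanishes near the origin,
and so $\varphi^*\in BC(\overline{\R_+^n})$.
For $d\in\mathbb B$ we take
\begin{equation}\label{data-eq}
 \varphi(s_1)=\varphi^*+J\bigl(e^{-\mu s_1}d-Pg\bigr).
\end{equation}

\begin{lem}\label{Data-lem}
Let $s_1$ be large and $d\in\mathbb B$.
Then $\varphi(s_1)>0$ on $A$ and $\varphi(s_1)=\varphi^*$ outside $A$. Moreover
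\[
 Pv(s_1)=e^{-\mu s_1}d,\qquad
 \|v(s_1)\|+\max_{A'}|v(s_1)|\le Ce^{-\mu s_1}.
\]
\end{lem}

\begin{proof}
We have $|g|\le e^{-\lambda s_1}|\phi|$,
and $g=0$ wherever $e^{-\lambda s_1}|\phi|\le U/4$.
Thus $g=0$ on $A'$ for large $s_1$,
and $|g|\le C(e^{-\lambda s_1}G)^{1+\eta}U$ everywhere by \eqref{phi-eq}.
Now \eqref{eta-eq} gives $\|g\|\le Ce^{-\mu s_1}$.
All the claims follow, because $v(s_1)=g+J(e^{-\mu s_1}d-Pg)$
and the last term is supported in $A$ and bounded by $Ce^{-\mu s_1}$.
\end{proof}

\subsection{Topological argument}

Let $\varphi$ be the solution of \eqref{varphi-eq} with the data \eqref{data-eq},
and let $[s_1,S(d))$ be its maximal interval of existence. We put
\[
 \xi(s)=\xi_d(s)=e^{\mu s}Pv(s),\qquad\text{so that}\quad\xi_d(s_1)=d.
\]
By the local theory, $(d,s)\mapsto\xi_d(s)$ is continuous
on the relatively open set $\{s<S(d)\}$ of $\mathbb B\times[s_1,\infty)$.
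Our only pointwise bootstrap assumption is
\begin{equation}\label{H-eq}
 |v(y,s)|\le\epsilon_0e^{-\lambda s}\qquad\text{for } y\in A,\ s_1\le s\le s_2.
\end{equation}

\begin{pro}\label{Main-pro}
Let $s_1$ be large enough. There is $M_1$, depending on $s_1$,
such that the following holds for $s\in[s_1,s_2]$
whenever $d\in\mathbb B$, $s_1<s_2<S(d)$ and \eqref{H-eq} is satisfied.
\begin{enumerate}
\item[\rm(i)] $ce^{m\omega s}\le\|\varphi(s)\|_\infty\le M_1e^{m\lambda s}$.
\item[\rm(ii)] If $s>s_1$ and $\|\xi(s)\|\ge1/2$, then $\frac d{ds}\|\xi(s)\|^2>0$.
\item[\rm(iii)] If $\|\xi\|\le1$ on $[s_1,s_2]$,
then $|v(y,s)|\le\frac12\epsilon_0e^{-\lambda s}$ for $y\in A$.
\end{enumerate}
\end{pro}

Part (i) is proved in Section \ref{Point-sec},
and parts (ii) and (iii) in Section \ref{Energy-sec}.
We first show how they imply the theorem.

\begin{proof}[\bf Proof of Theorem \ref{1-thm}]
Fix a large $s_1$.
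Suppose that $\|\xi\|\le1$ on $[s_1,s']$, where $s_1\le s'<S(d)$.
The continuous function $e^{\lambda s}\max_A|v(s)|$ is smaller than $\epsilon_0$ at $s_1$
by Lemma \ref{Data-lem}.
By (iii), there is no first time in $(s_1,s']$ at which it equals $\epsilon_0$.
Hence
\begin{equation}\label{boot-eq}
 \|\xi\|\le1\text{ on }[s_1,s']
 \quad\Longrightarrow\quad
 \text{\eqref{H-eq} holds for some }s_2\in(s',S(d)).
\end{equation}

We claim that $\|\xi_d\|<1$ on $[s_1,S(d))$ for some $d\in\mathbb B$.
If not, each $d\in\mathbb B$ has a first time $s^*(d)\in[s_1,S(d))$ at which $\|\xi_d\|=1$.
Before that time $\|\xi_d\|<1$.
By \eqref{boot-eq} and (ii), $\|\xi_d\|>1$ immediately after it.
These strict inequalities persist on compact time intervals under small changes of $d$,
so $s^*$ is continuous.
If $\|d\|=1$, then $s^*(d)=s_1$.
Therefore $d\mapsto\xi_d(s^*(d))$ is a retraction of $\mathbb B$ onto its boundary.
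This contradicts Brouwer's theorem and proves the claim.

For this $d$, \eqref{boot-eq} shows that (i) holds on all of $[s_1,S(d))$.
The upper bound in (i) forces $S(d)=\infty$, so $u$ exists on $[0,T)$.
The lower bound gives
\[
 \|u(t)\|_\infty\ge c(T-t)^{-m/2-m\omega}=c(T-t)^{-m\ell/(\gamma-m)}.
\]
Thus $u$ blows up at $T$ and satisfies \eqref{rate-eq}.
To obtain strictly positive initial data, we restart the solution at $t=T/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interior and exterior domain estimates}\label{Point-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the rest of the paper $s_1$ is large, \eqref{H-eq} is assumed, and $s\in[s_1,s_2]$.
In particular,
\begin{equation}\label{onA-eq}
 |v|\le\tfrac12e^{-\lambda s}\phi\quad\text{for }r=r_0,
 \qquad
 |\Phi|\le Ce^{-\lambda s}\le\tfrac14U\quad\text{on }A.
\end{equation}

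\begin{lem}\label{In-lem}
There is $h_1>0$, depending on $s_1$ but not on $s_2$ or $d$, such that
\[
 U-2e^{-\lambda s}\phi\le\varphi\le\min\bigl\{U,\ h_1^{-m}e^{m\lambda s}\bigr\}
 \qquad\text{for }r\le r_0.
\]
\end{lem}

\begin{proof}
For $r\le r_0$ we have $\phi>0$ and $\varphi(s_1)=(U-e^{-\lambda s_1}\phi)_+$.
Hence the function $z=U-2e^{-\lambda s}\phi-\varphi=-v-e^{-\lambda s}\phi$
is negative for $s=s_1$, and by \eqref{onA-eq} also for $r=r_0$.
It satisfies $z_s=\LL z$ and $\pa_\nu z=\K r^{-1}z-f\le\K r^{-1}z$.
Lemma \ref{Comp-lem} gives the lower bound.

Since \eqref{H-eq} remains true when $s_2$ is decreased,
it suffices to prove the upper bound at $s=s_2$.
Choose $r_1\in(0,r_0)$ such that $\varphi^*=0$ for $r\le r_1$.
Then choose $h_1$ such that $mh_1U^q\le\phi/2$ for $r_1\le r\le r_0$,
and put $h=h_1e^{-\lambda s_2}$.
By Lemma \ref{W-lem},
\begin{equation}\label{Wh-eq}
 W_h\ge U-\tfrac12e^{-\lambda s_2}\phi\qquad\text{for }r_1\le r\le r_0.
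\end{equation}
As $W_h>0$, this shows that $\varphi\le W_h$ for $s=s_1$, $r\le r_0$.
By \eqref{onA-eq}, it also shows that $\varphi\le W_h$ for $r=r_0$.
Lemma \ref{Comp-lem} yields $\varphi\le W_h\le\min\{U,h^{-m}\}$ for $r\le r_0$.
\end{proof}

\begin{lem}\label{Ex-lem}
For $r\ge R$ we have $\varphi\le2U$ and $|\Phi|\le Ce^{-\lambda s}r^{2\lambda}U$.
\end{lem}

\begin{proof}
By Lemma \ref{Z-lem}, $\frac54U\le U+Z_0\le2U$ and
\[
 \pa_\nu(U+Z_0)\ge U^q+q(2U)^{q-1}Z_0\ge(U+Z_0)^q.
\]
Thus $U+Z_0$ is a supersolution for $r\ge R$.
We have $\varphi\le\frac54U$ for $s=s_1$ by the definition of $\varphi^*$,
and for $r=R$ by \eqref{onA-eq}.
Lemma \ref{Comp-lem} gives $\varphi\le U+Z_0\le2U$.

Consequently $\pa_\nu\Phi=\varphi^q-U^q=b\Phi$ with $0\le b\le Br^{-1}$.
For any $M>0$, the functions $z=\pm\Phi-MZ_\lambda$ therefore satisfy
$z_s\le\LL z$ and $\pa_\nu z\le bz$.
For $r\ge R$ we have
$|\Phi(s_1)|\le e^{-\lambda s_1}|\phi|\le Ce^{-\lambda s_1}r^{2\lambda}U$.
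Together with \eqref{onA-eq}, this gives $z\le0$ for $s=s_1$ and for $r=R$,
with $M$ independent of $s_1$, $s_2$, $d$.
Lemma \ref{Comp-lem} now gives $|\Phi|\le MZ_\lambda$.
\end{proof}

The two lemmas and \eqref{onA-eq} combine to give, in the whole half space,
\begin{equation}\label{global-eq}
 0\le\varphi\le2U,\qquad |\Phi|\le Ce^{-\lambda s}GU.
\end{equation}
Note that $h_1$ does not enter here.

\begin{proof}[\bf Proof of Proposition \ref{Main-pro} (i)]
The upper bound follows from Lemma \ref{In-lem} for $r\le r_0$,
and from $\varphi\le2U$ for $r\ge r_0$.
Lemma \ref{In-lem} also gives
$\varphi\ge(1-C_1e^{-\lambda s}r^{-(\gamma-m)})U$ for $r\le r_0$, with a fixed $C_1$.
We evaluate this where $r^{\gamma-m}=2C_1e^{-\lambda s}$,
which is allowed for large $s_1$.
There $\varphi\ge U/2\ge ce^{m\omega s}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy estimates}\label{Energy-sec}
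%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $|t|\le1$ we have $0\le(1+t)^q-1-qt\le Ct^2\le C|t|^{1+\eta}$.
By \eqref{global-eq} we may take $t=\Phi/U$, and we obtain on the boundary
\begin{equation}\label{f-eq}
 0\le f\le CU^{q-2}\Phi^2\le Ce^{-(1+\eta)\lambda s}\,r^{-1}G^{1+\eta}U.
\end{equation}
Recall that $(1+\eta)\lambda=\mu+\delta$.
By \eqref{v-eq}, \eqref{Green-eq}, the Schwarz inequality and \eqref{eta-eq},
\begin{equation}\label{weak-eq}
 \bigl|(v_s,\zeta)+\E(v,\zeta)\bigr|
 =\Bigl|\int_{\pa\R_+^n}f\zeta\rho\,dy'\Bigr|
 \le Ce^{-(\mu+\delta)s}[\zeta],\qquad\zeta\in H_\rho^1.
\end{equation}

\begin{lem}\label{Energy-lem}
Put $\chi=e^{\mu s}(v-Pv)$. Then for $s_1<s\le s_2$
\[
 \frac d{ds}\|\xi\|^2\ge c\|\xi\|^2-Ce^{-2\delta s},\qquad \|\chi\|\le C.
\]
\end{lem}

\begin{proof}
The splitting $e^{\mu s}v=\xi+\chi$ is orthogonal both in $L_\rho^2$ and for $\E$.
So for $\zeta=\xi$ and for $\zeta=\chi$, \eqref{weak-eq} reads
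\begin{equation}\label{ode-eq}
 \Bigl|\frac12\frac d{ds}\|\zeta\|^2+\E(\zeta)-\mu\|\zeta\|^2\Bigr|
 \le Ce^{-\delta s}[\zeta].
\end{equation}
On the finite dimensional space $X$ we have
$\mu\|\xi\|^2-\E(\xi)\ge c\|\xi\|^2$ and $[\xi]\le C\|\xi\|$.
The first claim follows by Young's inequality.

Since $\mu$ is not an eigenvalue, $\E(\chi)-\mu\|\chi\|^2\ge c\|\chi\|^2$.
By \eqref{Garding-eq}, the same quantity is also at least $c[\chi]^2-C\|\chi\|^2$.
A convex combination of the two bounds gives $\E(\chi)-\mu\|\chi\|^2\ge c[\chi]^2$.
Then \eqref{ode-eq} and Young's inequality yield
$\frac d{ds}\|\chi\|^2\le Ce^{-2\delta s}$.
As $\|\chi(s_1)\|\le C$ by Lemma \ref{Data-lem}, the second claim follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Main-pro} (ii) and (iii)]
For large $s_1$, (ii) is immediate from Lemma \ref{Energy-lem}.
Under the hypothesis of (iii), the same lemma gives
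\begin{equation}\label{L2-eq}
 \|v(\tau)\|\le Ce^{-\mu\tau},\qquad s_1\le\tau\le s_2.
\end{equation}
By \eqref{v-eq} and \eqref{f-eq},
we also have $|\pa_\nu v|\le C(|v|+e^{-\mu\tau})$ on $A'\cap\pa\R_+^n$.

Fix $s\in[s_1,s_2]$ and put $\beta=C_2e^{-\mu s}$.
By Lemma \ref{Data-lem}, we can choose the constant $C_2$ so that
$\max_{A'}|v(s_1)|<\beta$ whenever $s\le s_1+1$.
On $A'\times(s-1,s]$ define
\[
 z(y,\tau)=
 \begin{cases}
 \max\{|v(y,\tau)|,\beta\} & \text{if }\tau\ge s_1,\\
 \beta & \text{if }\tau<s_1.
 \end{cases}
\]
If the second case occurs, then $z\equiv\beta$ for $\tau$ near $s_1$.
So $z$ is locally Lipschitz, and by Kato's inequality it satisfies in the weak sense
\[
 z_\tau\le\Delta z-\frac y2\cdot\nabla z,\qquad\pa_\nu z\le C_3z,
\]
with a fixed constant $C_3$.
The function $e^{C_3y_n}z$ then has a nonpositive outer normal derivative.
Hence its even reflection in $y_n$ is a weak subsolution,
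in the full annulus $r_0/2<r<2R$,
of a heat equation whose lower order coefficients are bounded by a fixed constant.
From \eqref{Moser-eq} and \eqref{L2-eq} we conclude that
\[
 \max_A|v(s)|\le C\|z\|_{L^2(A'\times(s-1,s))}\le Ce^{-\mu s}.
\]
Since $\mu>\lambda$, this is at most $\frac12\epsilon_0e^{-\lambda s}$ when $s_1$ is large.
\end{proof}

This completes the proof of Proposition \ref{Main-pro}, and hence of Theorem \ref{1-thm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: the exact blow-up rate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that \eqref{rate-eq} is sharp for the solution constructed above.
This is not needed for Theorem \ref{1-thm}.
As in \cite{H}, we use the regular stationary solutions of \cite[Theorem 1.1]{H2}.
For JL-supercritical $q$, that theorem provides positive classical stationary solutions
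$U_\alpha(y)=\alpha U_1(\alpha^{1/m}y)\le U(y)$, $\alpha>0$, of \eqref{u-eq}.
They increase with $\alpha$, and $U-U_1=O(r^{-\gamma})$ as $r\to\infty$.

\begin{pro}
The solution of Theorem {\rm\ref{1-thm}} satisfies
$\|u(t)\|_\infty\le C(T-t)^{-m\ell/(\gamma-m)}$.
\end{pro}

\begin{proof}
The function $U_1$ is bounded, so $U_\alpha$ is admissible by elliptic regularity.
Monotonicity in $\alpha$ means that $mU_\alpha+y\cdot\nabla U_\alpha\ge0$.
Hence $\LL U_\alpha\le0$, and $U_\alpha$ is a supersolution.
Since $\gamma>m$, we have $U-U_1\le CH_\gamma$ everywhere,
and by scaling $U-U_\alpha\le C\alpha^{-(\gamma-m)/m}H_\gamma$.

Given $s_2>s_1$, take $\alpha=C_4e^{m\omega s_2}$ with a large constant $C_4$.
Then \eqref{Wh-eq} holds with $U_\alpha$ in place of $W_h$,
and the proof of Lemma \ref{In-lem} gives $\varphi(s_2)\le U_\alpha\le C\alpha$ for $r\le r_0$.
Since $\varphi\le2U$ elsewhere, $\|\varphi(s_2)\|_\infty\le Ce^{m\omega s_2}$,
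which is the assertion.
\end{proof}

\end{document}
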